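\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Pth}{{\mathcal P}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Sx}{{\mathcal S}}
\newcommand{\Hx}{{\mathcal H}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\RC}{{\rm RC}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\qn}{{\mathfrak q}(n)}
\newcommand{\oo}{{\circ}}
\newcommand{\bu}{{\bullet}}
\newcommand{\vac}{\varnothing}

\begin{document}

\begin{center}
{\Large{\bf Combinatorial Bethe ansatz and periodic box-ball system\\
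for the queer Lie superalgebra}}
\vspace{6mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small A}{\tiny BSTRACT:}
{\small
We construct a combinatorial $R$ for the crystals of the queer Lie
superalgebra $\qn$ of trapezoidal shape and prove the Yang-Baxter equation.
It comes from a Kerov-Kirillov-Reshetikhin bijection for arbitrary
tensor products of these crystals.
We then introduce the associated box-ball system and solve it on a ring by
an inverse scattering method, for all ranks, all trapezoidal boxes and carriers,
and every level set that contains a highest path.
The periods of the states and the sizes of the level sets are determined.
The interaction of the strings is not symmetrizable when $n\ge 3$.}
\end{quotation}

\section{Introduction}\label{sec:intro}

Rigged configurations were introduced by Kerov, Kirillov and Reshetikhin (KKR)
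\cite{KKR,KR} as labels for the solutions of the Bethe equation.
Their bijection with highest paths was extended in \cite{KSS} to all
tensor products of rectangular crystals of type $A$.
It expresses tensor product multiplicities as fermionic sums,
and such sums have been formulated for every affine Lie algebra \cite{HKOTT}.

The bijection also has a dynamical meaning.
It linearizes \cite{KOSTY} the box-ball system \cite{TS} and its
higher rank versions \cite{FOY,HHIKTT}, whose local rule is the
combinatorial $R$.
The problem is harder on a ring \cite{YT}, because a carrier that returns to its
initial state need not exist and need not be unique.
For $U_q(\widehat{\mathfrak{sl}}_2)$ it was solved by
Kuniba, Takagi and Takenouchi \cite{KTT} for spin $\frac12$
and by Kuniba and Sakamoto \cite{KS} for higher spin.
For $A^{(1)}_n$, formulas for the period and the number of states were
conjectured in \cite{KT}, and a conjectural inverse scattering scheme was
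given in \cite{KTa}.
Soliton automata are also known for other affine types \cite{HKT} and for
$\widehat{\mathfrak{gl}}(m|n)$ \cite{HI,RS}.

All these systems take their local rule from a quantum affine algebra with a
Cartan matrix. One would like to know whether the combinatorial Bethe ansatz
reaches further.
The natural test is the queer Lie superalgebra $\qn$,
whose Cartan subalgebra is not abelian.
Its crystals \cite{GJKKK} have the Schur $P$-functions $\mathsf P_\lambda$
as characters.
Already the product of two one-row crystals has multiplicities,
as in $\mathsf P_3\mathsf P_2=\mathsf P_5+2\mathsf P_{41}+\mathsf P_{32}$,
so the crystal structure does not single out a combinatorial $R$.
To our knowledge, neither a combinatorial $R$ nor a soliton automaton
has been constructed for $\qn$.

In this paper we construct both and solve the automaton.
The role of rectangles is played by the trapezoids
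\begin{equation}\label{eq:trap}
[a,s]=(s+a-1,\,s+a-3,\ldots,s-a+1),\qquad 1\le a\le n,\ \ s\ge a.
\end{equation}
The first part (section \ref{sec:kkr}) gives the combinatorial $R$ for any two
trapezoids (Theorem \ref{th:R}) and a KKR bijection for any product of them
(Theorem \ref{th:kkr}).
A fermionic formula (\ref{eq:ferm}) for shifted Littlewood-Richardson
coefficients and the linearization of the automaton on the half line
follow.

The second part (section \ref{sec:per}) treats the ring.
Here is the simplest local rule.
A carrier of shape $[1,s]$ is a word
$v_1<\cdots<v_j\ge v_{j+1}\ge\cdots\ge v_s$ in $1,\ldots,n$.
Let it meet a letter $c$.
If $v_1\cdots v_sc$ is again a word of this form, the carrier emits $v_1$ and
becomes $v_2\cdots v_sc$.
Otherwise $c$ replaces the leftmost letter $y<c$ among $v_{j+1},\ldots,v_s$,
and $y$ replaces the leftmost letter $\ge y$ among $v_1,\ldots,v_j$,
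which is emitted. This is one step of Serrano's insertion \cite{Se}.
For $n=s=3$, on a ring of length $6$, it produces
\begin{center}
\begin{tabular}{llllll}
$t=0:$&$1\,1\,1\,2\,2\,3$&\qquad&$t=4:$&$3\,2\,1\,2\,1\,1$\\
$t=1:$&$1\,2\,3\,1\,1\,2$&&$t=5:$&$2\,1\,1\,3\,1\,2$\\
$t=2:$&$1\,2\,1\,1\,2\,3$&&$t=6:$&$1\,1\,2\,2\,1\,3$\\
$t=3:$&$1\,2\,1\,3\,2\,1$&&$t=7:$&$2\,3\,1\,1\,1\,2$
\end{tabular}
\end{center}
The last state is the first one rotated by two sites, and the period is $21$.
Our main result, Theorem \ref{th:main}, applies to a ring of arbitrary
trapezoidal boxes. It shows that on each admissible level set the periodic
carrier of every trapezoidal shape exists and is unique, and that all the
time evolutions become translations of an angle variable.
Theorem \ref{th:count} deduces the periods and the number of states.
For the example it gives the period $21$ and a level set of $42$ states.
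These are the $\qn$ counterparts of the statements conjectured for
$A^{(1)}_n$ in \cite{KT,KTa}.

Two features are special to $\qn$.
First, the positivity of vacancy numbers, an extra assumption in \cite{KS},
holds for every highest path.
Second, the matrix (\ref{eq:K}) of interactions between strings cannot be
symmetrized, so it does not come from a quadratic form such as the one in the
ultradiscrete theta function of \cite{KS}.

Our method is to write the riggings as binary words and to let each crystal act
on their right ends. This action is bijective and local.
Bijectivity gives the Yang-Baxter equation.
Locality shows that a carrier circulating on the ring forgets its initial
state. Several ideas are borrowed from type $A$.
The removal of a letter is modelled on \cite{KKR,KR}, the use of
commuting left and right removals on \cite{KSS},
the relation between strings and local energy on \cite{KS,Sa},
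and the angle variables on \cite{KTT}.

Section \ref{sec:sum} summarizes the results and says what is left open.
The facts we need on shifted plactic classes and $\qn$-crystals are
collected in Appendix \ref{sec:app}.

\section{The KKR bijection and the combinatorial $R$}\label{sec:kkr}

Fix $n\ge2$ and set $B=\{1,\ldots,n\}$.
A word in $B$ is {\em highest} if the weight of each prefix is a strict
partition. A concatenation of highest words is highest.
We write $\sim$ for shifted plactic equivalence, $B_\tau$ for the
crystal of classes of shape $\tau$, and $u_\tau\in B_\tau$ for the
class of highest words. See Appendix \ref{sec:app}.
The condition $vc\sim c'v'$ defines a bijection
\begin{equation}\label{eq:elem}
B_\tau\ot B\to B\ot B_\tau,\qquad v\ot c\simeq c'\ot v'.
\end{equation}
By iteration, a {\em carrier} $v$ can be passed through any word,
forwards or backwards.

Let $\LL=(\tau_1,\ldots,\tau_L)$ be a list of trapezoids.
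Elements of $B_\LL=B_{\tau_1}\ot\cdots\ot B_{\tau_L}$ are {\em paths}.
A path is highest if the words representing it are.
We set $u_\LL=u_{\tau_1}\ot\cdots\ot u_{\tau_L}$ and $\square=[1,1]$,
and we write concatenation of lists additively.

\subsection{Rigged configurations}
Let $\Sx=\{(a,s)\mid 1\le a<n,\ s>a\}$.
A {\em configuration} is a finitely supported family
$m=(m_\sigma)_{\sigma\in\Sx}$ of nonnegative integers.
We put $m_{as}=0$ outside $\Sx$ and define, for $1\le a\le n$ and $s\ge a$,
\begin{gather}
h^{[a',t]}_{as}=\begin{cases}2&a<a',\\ \min(s,t)-a+1&a=a',\\0&a>a',\end{cases}
\qquad h^\LL=\sum_i h^{\tau_i},\nonumber\\
p_{as}=h^\LL_{as}+E_{a-1,s}-2E_{as}+E_{a+1,s},\qquad P_{as}=p_{as}-1,
\label{eq:p}
\end{gather}
where $E_{as}=E_{as}(m)=\sum_t(\min(s,t)-a)m_{at}$.
On $\Sx$ this reads $p=h^\LL-Km$, with
\begin{equation}\label{eq:K}
K_{as,a't}=(2\delta_{a,a'}-\delta_{a,a'+1}-\delta_{a,a'-1})\,(\min(s,t)-a').
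\end{equation}
For example $K_{12,23}=0$, whereas $K_{23,12}=-1$.
The {\em weight} $\xi$ of $m$ is given by
$\xi_a=\sum_i(\tau_i)_a+E_{a-1,\infty}-E_{a\infty}$,
so that $p_{a\infty}=\xi_a-\xi_{a+1}$.

Let $L_{as}$ be the multiplicity of $[a,s]$ in $\LL$, and set
$d_a=\sum_{a'\ge a,\,t}L_{a't}+\sum_t(m_{a-1,t}-m_{at})$.
Directly from (\ref{eq:p}) one obtains
\begin{gather}
2(P_{as}+m_{as})=L_{as}+P_{a,s-1}+P_{a,s+1}+m_{a-1,s}+m_{a+1,s}
\qquad(s>a),\label{eq:bal}\\
P_{aa}=d_a+d_{a+1}-1,\qquad 2d_a=1+L_{aa}+m_{a-1,a}+P_{a,a+1}.\label{eq:diag}
\end{gather}

We call $m$ {\em admissible} for $\LL$ if $\xi$ is a strict partition,
say with $l$ nonzero parts, and $P_{as}\ge0$ for all $a<l$ and $s>a$.
We call it {\em full} if moreover $l=n$. A highest path is full if it contains
the letter $n$.
For admissible $m$, the equality
$\sum_{j>a}\xi_j=\sum_i\sum_{j>a}(\tau_i)_j+E_{a\infty}$
shows that $m_{as}=0$ for $a\ge l$ and that no $\tau_i$ has more than $l$ rows.
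Since $\xi_l\ge1$, we also have $P_{ls}\ge0$ for all $s\ge l$.
Hence (\ref{eq:diag}) gives
\begin{equation}\label{eq:d}
d_a\ge1\quad(a\le l),\qquad P_{aa}\ge d_a\quad(a<l).
\end{equation}

A {\em front} is a family $W=(W_\sigma)_{\sigma\in\Sx}$ of words in $\oo,\bu$,
each infinite to the left, with finitely many $\bu$ in total.
Its configuration counts the $\bu$ in each $W_\sigma$.
Let $\W$ be the set of fronts and $\vac$ the front without $\bu$.
Families of words are concatenated componentwise,
and $\oo^h$ denotes the family $(\oo^{h_\sigma})_\sigma$.

The set $\RC(\LL)$ of {\em rigged configurations} consists of the fronts $x$
with admissible configuration in which each $\bu$ of the $\sigma$ component has
at most $P_\sigma$ circles on its right.
For $a\le l$ let $x_{as}$ be the suffix of that component with $m_{as}$ bullets and
$P_{as}$ circles.
Each $\bu$ is a string, and the number of circles on its left in $x_{as}$ is its
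rigging in the usual sense.
Set $\hat x_{as}=\oo\, x_{as}$ for $a\le l$, and let $\hat x_{as}$ be empty for
$a>l$. Thus $\hat x_\sigma$ has $p_\sigma$ circles.

If $\LL$ is a single trapezoid $\tau$, then (\ref{eq:d}) forces
$\sum_tm_{at}\le\sum_tm_{a-1,t}$ for all $a$. Therefore
\begin{equation}\label{eq:one}
\RC(\tau)=\{\vac\}.
\end{equation}

\subsection{Removing a letter}
We define an operation $\delta$ on fronts by means of a walker which starts
at $(1,1)$. At the position $(a,s)$ it deletes the last letter of $W_{as}$.
\begin{itemize}
\item If that letter is $\oo$, it appends $\oo$ to $W_{a-1,s}$ and moves right,
to $(a,s+1)$.
\item If that letter is $\bu$, it appends $\bu$ to $W_{a,s-1}$ and moves down,
to $(a+1,s)$.
\end{itemize}
Positions outside $\Sx$ are {\em free}: there the walker always reads $\oo$,
and letters appended there are discarded.
The walker finally runs along some row $r$, the {\em removed letter}.
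Let $\ell_a$ be the column in which it leaves row $a$, with $\ell_0=1$ and
$\ell_a=\infty$ for $a\ge r$.

The map $W\mapsto(\delta W,r)$ is a bijection $\W\to\W\times B$.
Indeed, given $(W',r)$, determine $\ell_{r-1},\ldots,\ell_1$ in this order:
$\ell_a$ is the largest $s\le\ell_{a+1}$ such that $s=a+1$ or
$W'_{a,s-1}$ ends with $\bu$.
Undoing the moves along this route gives the only preimage.
We denote it by $W'\cdot r$, and define $W'\cdot w$ for a word $w$ by inserting its
letters from left to right.
Inserting $r$ reads and deletes letters only in rows $a<r$.

Under $\delta$, the number $E_{as}$ drops by $\chi(\ell_a\le s)$, where $\chi$
is the truth function. If one $\square$ is removed from $\LL$ at the same
time, $p_{as}$ changes by
\begin{equation}\label{eq:dp}
-\chi(\ell_{a-1}\le s<\ell_a)+\chi(\ell_a\le s<\ell_{a+1}).
\end{equation}
This is the net number of circles that the walker adds to $W_{as}$.
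So the strings that it does not move keep their riggings.

\begin{lemma}\label{le:delta}
The map $\delta$ is a bijection from $\RC(\LL+\square)$ to the set of pairs
$(x,r)\in\RC(\LL)\times B$ such that $\wt(x)+\wt(r)$ is a strict partition.
This sum is the weight of $x\cdot r$.
\end{lemma}

\begin{proof}
It suffices to see that $P_{as}\ge1$ wherever $P_{as}$ is about to decrease.
Note that $P_{as}=0$ implies $m_{as}=0$ if the component $(a,s)$ ends with $\oo$.
All terms of (\ref{eq:bal}) then vanish.

For removal, let $a<l$ and take the least $s>a$ with
$\ell_{a-1}\le s<\ell_a$ and $P_{as}=0$.
Then $P_{a,s-1}=m_{a-1,s}=0$.
The first equality gives $s-1>a$ by (\ref{eq:d}).
The second gives $s\ne\ell_{a-1}$, which is clear if $a=1$.
This contradicts the minimality of $s$.

For insertion, let $a<r$, $\ell_a\le s<\ell_{a+1}$ and $P_{as}=0$.
Then $P_{a,s+1}=0$, and the vanishing propagates to the right.
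If $a+1=r$ we reach $P_{a\infty}=0$, so $\wt(x)+\wt(r)$ is not strict.
Otherwise we may take $s=\ell_{a+1}-1$.
Then $m_{a+1,s}=0$ forces $s=a+1$, and so $P_{aa}=0$.
Since $a+1<r\le l+1$, this contradicts (\ref{eq:d}).
\end{proof}

In particular $w\mapsto\vac\cdot w$ is a bijection from highest words of length
$N$ to $\RC(N\square)$. We write $\hat w$ for $\hat x$, where $x=\vac\cdot w$.
Then
\begin{equation}\label{eq:cat}
W\cdot w=W\hat w\qquad(W\in\W,\ w\text{ highest}).
\end{equation}
This follows by induction on the length of $w$.
If $wr$ is highest, the components of $\hat w$ in rows $a<r$ are nonempty,
so the insertion of $r$ into $W\hat w$ does not read $W$.

\subsection{Removing letters from both ends}
Reversing all the words $x_{as}$ is an involution $x\mapsto x^*$ of $\RC(\LL)$.
Put $\tilde\delta x=(\delta(x^*))^*$.
Its walker obeys the same rules at the left ends of the words $x_{as}$.

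\begin{lemma}\label{le:comm}
Let $x\in\RC(\LL+2\square)$.
\begin{enumerate}
\item[(i)] $\delta\tilde\delta x=\tilde\delta\delta x$.
\item[(ii)] $\wt(\delta x)=\wt(\tilde\delta x)$ if and only if the two cells of
the shifted shape $\wt(x)/\wt(\delta\tilde\delta x)$ are adjacent.
\item[(iii)] Let $(a,s)\in\Sx$, and suppose that $[a,s]$ occurs in $\LL$.
Then $\ell_a\le s$ holds for $\delta$ acting on $x$ if and only if it holds for
$\delta$ acting on $\tilde\delta x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Row $l$ contains no $\bu$, so we may regard it as free.
The route that a walker takes when it acts first on $x$ will be called its
{\em own route}. By Lemma \ref{le:delta} it meets no empty word.
A walker visits one position on each antidiagonal $a+s={\rm const}$, and from there
it appends only to the preceding antidiagonal.
We compare the two orders of composition one antidiagonal at a time.

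Suppose that the walkers are on their own routes, either at different positions,
or at a free position, or at a word of length at least two.
Then in either order each deletes the same letter of $x$ as on its own route, and
their operations commute because they take place at opposite ends.

It remains to treat a {\em conflict}, where both walkers arrive at a position
$(a,t)$ whose word has one letter.
Each has come by deleting a $\oo$ at $(a,t-1)$ or a $\bu$ at $(a-1,t)$.
Hence $P_{a,t-1}+m_{a-1,t}\ge2$.
This also holds when $(a,t-1)$ is the free position $(a,a)$.
Indeed $P_{aa}\ge d_a\ge1$, and if both walkers pass through $(a,a)$, then
$L_{aa}+m_{a-1,a}\ge2$ and $d_a\ge2$ by (\ref{eq:diag}).
Now (\ref{eq:bal}) shows that $L_{at}=P_{a,t+1}=m_{a+1,t}=0$.
It also shows that the arrivals have used up the circles at $(a,t-1)$ and
the bullets at $(a-1,t)$, unless these positions are free.

{\em Case 1: $x_{at}=\oo$.}
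Let $a'>a$ be minimal such that $(a',t)$ is free or $x_{a't}$ is nonempty.
By (\ref{eq:bal}) at the empty words, $L_{it}=P_{i,t+1}=0$ for $a\le i<a'$,
$P_{i,t-1}=0$ for $a<i<a'$, and $m_{a't}=0$.
The walker acting first moves right and descends column $t+1$ to $(a',t+1)$.
It leaves one $\bu$ at each $(i,t)$ with $a\le i<a'$.
The second walker descends column $t$, moving these bullets to column $t-1$.
It then deletes a $\oo$ at $(a',t)$ and reaches $(a',t+1)$.

{\em Case 2: $x_{at}=\bu$.}
Let $t'>t$ be minimal such that $x_{at'}$ is nonempty, allowing $t'=\infty$.
By (\ref{eq:bal}), $L_{aj}=m_{a+1,j}=0$ for $t\le j<t'$,
$m_{a-1,j}=0$ for $t<j<t'$, and $P_{at'}=0$.
The walker acting first moves down and follows row $a+1$ to $(a+1,t')$.
It leaves one $\oo$ at each $(a,j)$ with $t\le j<t'$.
The second walker follows row $a$, moving these circles to row $a-1$.
If $t'<\infty$, it then deletes a $\bu$ at $(a,t')$ and reaches $(a+1,t')$.

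In both cases each word involved consists of copies of a single letter,
before and after each operation on it.
So the result depends neither on the ends used nor on which walker acts first.
Unless $t'=\infty$, the walkers meet again at a position on both of their own
routes, and they have entered it by deleting letters of $x$ or from a free
position. The comparison can therefore continue. This proves (i).

If $t'=\infty$ never occurs, each walker ends in the same row in both orders.
So $\wt(\delta x)=\wt(\tilde\delta x)$ implies that the two cells are in one row.
If $t'=\infty$ occurs, the cells are in rows $a$ and $a+1$, and
$P_{a\infty}=0$ puts them in one column.
The converse in (ii) is clear.

A conflict changes the truth of $\ell_i\le j$ only for $j=t$, $a\le i<a'$ in
Case 1, and only for $i=a$, $t\le j<t'$ in Case 2.
At these positions $L_{ij}=0$, which proves (iii).
\end{proof}

\begin{lemma}\label{le:growth}
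Let $\tau$ be a trapezoid or empty, and let $w=w_1\cdots w_N$ be a word with
$u_\tau w$ highest. Let $v_i$ be the state of the carrier $u_\tau$ after
$w_1\cdots w_i$, and let $x=\vac\cdot w\in\RC(\tau+N\square)$. Then
\[
\wt(\tilde\delta^{\,i}\delta^{N-j}x)=\sh(v_iw_{i+1}\cdots w_j)
\qquad(0\le i\le j\le N).
\]
\end{lemma}

\begin{proof}
The two sides agree for $i=0$, and for $i=j$ by (\ref{eq:one}).
For $i+2\le j$, the value at $(i+1,j)$ is determined by those at
$(i,j)$, $(i,j-1)$ and $(i+1,j-1)$.
On the left side the rule is Lemma \ref{le:comm}(ii).
On the right side the same rule holds by (A3), since $v_iw_{i+1}\sim cv_{i+1}$
for a letter $c$.
\end{proof}

\subsection{The action of trapezoids on fronts}
An operation on fronts is {\em local} if, for some $C$, it reads and alters only
the last $C$ letters of each component.
The operations below are composed of insertions, removals, and additions or
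deletions of $\oo^{h^\tau}$.
They are local, and they change the number of circles in step with $p_\sigma$,
as in (\ref{eq:dp}).
So they can be carried out on the right ends of long words $\hat x_\sigma$.
Also, if two of them add the same trapezoids and agree on $W$, then they agree on
every front with the same last $C$ letters, for $C$ large.
We combine this with the following observation.

\begin{lemma}\label{le:real}
Suppose that $\LL$ has a full admissible configuration $m$.
Let $W\in\W$ and $C\ge1$. For large $k$ there is $x\in\RC(k\LL)$ whose weight
satisfies $\xi_a-\xi_{a+1}\ge C$ for $1\le a\le n$, and such that every $x_\sigma$
has length at least $2C$, begins with $\oo^C$ and ends with the last $C$ letters
of $W_\sigma$.
\end{lemma}

\begin{proof}
Add the configuration of $W$ to $km$.
Then $\xi_n$ and all $p_\sigma$ are at least $k-{\rm const}$, so the letters can be
arranged as required.
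\end{proof}

A full highest word $z$ is called {\em flushing} for $\LL$ if every $\hat z_\sigma$
ends with more than $h^\LL_\sigma$ circles. Such words exist by Lemma \ref{le:real}.

\begin{lemma}\label{le:flush}
Let $\tau$ be a trapezoid, $u=u_\tau$ and $h=h^\tau$.
\begin{enumerate}
\item[(i)] If $w,w'$ are full highest words with $\oo^h\hat w=\hat w'\oo^h$, then
$u\ot w\simeq w'\ot u$.
\item[(ii)] If $y,y'$ are words with $u\ot y\simeq y'\ot u$, then
$(W\oo^h)\cdot y=(W\cdot y')\oo^h$ for all $W\in\W$.
\item[(iii)] If $z$ is flushing for $\tau$, then for each $v\in B_\tau$ there is a
word $z_v$ with $v\ot z\simeq z_v\ot u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N$ be the common length.
Put $x=\vac\cdot w\in\RC(\tau+N\square)$ and $x'=\vac\cdot w'\in\RC(N\square)$.
Represent $u$ by a word, and put $x''=\vac\cdot w'u\in\RC((N+|\tau|)\square)$.
By the hypothesis and (\ref{eq:cat}), both fronts $x^*$ and $(x'')^*$ end with the
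words $\oo\,(x')^*_\sigma$.
By (\ref{eq:cat}) again, the first $N$ applications of $\tilde\delta$ remove the
same letters from $x$ and $x''$.
Write $u\ot w\simeq w''\ot v$.
Lemma \ref{le:growth}, applied to $x$ and $x''$, gives
\[
\sh(w''_{i+1}\cdots w''_Nv)=\sh(w'_{i+1}\cdots w'_Nu)\qquad(0\le i\le N).
\]
Also $w''v\sim w'u$, since both are highest of the same weight.
Represent $v$ and $u$ by words with the same chain of suffix shapes.
Then (A1) gives $w''=w'$ and $v=u$.

(ii) By locality and Lemma \ref{le:real} we may assume that $W=\vac\cdot\pi'$,
where $\pi'$ and $\pi'y'$ are full highest words whose components all begin with
many circles.
Define highest words $\pi,w$ by $\oo^h\hat\pi=\hat\pi'\oo^h$ and
$\oo^h\hat w=\widehat{\pi'y'}\,\oo^h$.
By (i), both $u\ot w$ and $u\ot\pi y$ are mapped to $\pi'y'\ot u$.
Hence $w=\pi y$, which is the assertion.

(iii) Choose a word $y'$ with $y'v$ highest, and pass $v$ backwards through it.
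The resulting carrier is highest, so
\begin{equation}\label{eq:reach}
u\ot y\simeq y'\ot v
\end{equation}
for some word $y$. Choose a flushing word $z_0$ with $z_0y$ highest.
Then $z_0yz$ is flushing by (\ref{eq:cat}).
By (i), the carrier $u$ leaves every flushing word in the state $u$.
It therefore enters the factor $z$ of $z_0yz$ as $v$ and leaves it as $u$.
\end{proof}

\begin{proposition}\label{pr:act}
For each trapezoid $\tau$ there is a unique map
$\W\times B_\tau\to\W$, $(W,v)\mapsto W\cdot v$, such that
\begin{equation}\label{eq:act}
W\cdot u_\tau=W\oo^{h^\tau},\qquad
W\cdot v\cdot c=W\cdot c'\cdot v'\quad\text{if }\ v\ot c\simeq c'\ot v'.
\end{equation}
It is a bijection, and it is local together with its inverse.
\end{proposition}

\begin{proof}
Fix a flushing word $z$. Then (\ref{eq:act}) implies
\begin{equation}\label{eq:def}
(W\cdot v)\cdot z=(W\cdot z_v)\oo^{h^\tau},
\end{equation}
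which has at most one solution $W\cdot v$.
Suppose that $W=\vac\cdot y'$ with $y'v$ highest, and take $y$ as in
(\ref{eq:reach}).
Then $u_\tau\ot yz\simeq y'z_v\ot u_\tau$, so $W\cdot v=\vac\cdot y$ solves
(\ref{eq:def}) by Lemma \ref{le:flush}(ii).
If $y'vc$ is highest too, both sides of the second relation in (\ref{eq:act})
equal $\vac\cdot yc$.
By locality and Lemma \ref{le:real}, the solution exists and that relation holds
for every $W$. The first relation is Lemma \ref{le:flush}(ii) with $y=z$.

Now let $V\in\W$. Since $V\cdot z=V\hat z$ ends with $\oo^{h^\tau}$, we have
$V\cdot z=(W\cdot z')\oo^{h^\tau}$ for a unique front $W$ and word $z'$ of the same
length as $z$, and they are found by a local operation.
The map $v\mapsto z_v$ is injective, so it remains to show that $z'$ is some $z_v$.
By locality we may assume $V=\vac\cdot y$ with $y$ highest.
Defining $y',v$ by (\ref{eq:reach}), we get $V=(\vac\cdot y')\cdot v$ and $z'=z_v$.
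\end{proof}

By uniqueness, the case $\tau=\square$ is the insertion of a letter.
Iteration gives a bijection $\W\times B_\LL\to\W$.
If $z$ is flushing for $\LL$, then $W\cdot b\cdot z$ ends with $\oo^{h^\LL}$ and so
has the form $W'\cdot u_\LL$. Therefore (\ref{eq:act}) and bijectivity give
\begin{equation}\label{eq:multi}
b\ot z\simeq z_b\ot u_\LL,\qquad W\cdot b\cdot z=(W\cdot z_b)\oo^{h^\LL}
\qquad(b\in B_\LL),
\end{equation}
where the word $z_b$ determines $b$.

\subsection{Main results of this section}

\begin{theorem}\label{th:R}
For trapezoids $\tau,\tau'$ there is a unique map
$R:B_\tau\ot B_{\tau'}\to B_{\tau'}\ot B_\tau$ with
$W\cdot b=W\cdot R(b)$ for all $W$ and $b$.
It is an isomorphism of $\qn$-crystals, it equals (\ref{eq:elem}) for
$\tau'=\square$, and
\[
R^2={\rm id},\qquad (R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R).
\]
\end{theorem}

\begin{proof}
By bijectivity, $\vac\cdot b=W'\cdot b'$ for unique $W'\in\W$ and
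$b'\in B_{\tau'}\ot B_\tau$.
Inserting a flushing word gives $\vac\cdot z_b=W'\cdot z_{b'}$ by (\ref{eq:multi}).
Hence $z_b=z_{b'}$.
Then $W\cdot b\cdot z=W\cdot b'\cdot z$ for every $W$, and so $W\cdot b=W\cdot b'$.
Put $R(b)=b'$.
A path in a given $B_\LL$ is determined by its action on $\vac$.
This gives uniqueness, the case $\tau'=\square$ and both identities.

The equality $z_b=z_{R(b)}$ shows that $R$ preserves weights.
The map $b\ot z\mapsto z_b\ot u_\LL$ is the restriction of a crystal isomorphism.
As $z$ and $u_\LL$ are highest, an even operator $\tilde e_i$ acts on the two sides
through $b$ and $z_b$.
The same holds for the odd operators if $b$ contains $n-1$ or $n$, provided $z$ has
so many letters $n$ that $z_b$ contains one.
In the remaining case the odd operators annihilate $b$ and $R(b)$.
Thus $R$ commutes with all these operators.
\end{proof}

From now on $\simeq$ denotes any composition of maps $R$.

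\begin{theorem}\label{th:kkr}
The map $\phi(b)=\vac\cdot b$ is a weight preserving bijection from the highest
paths in $B_\LL$ to $\RC(\LL)$, invariant under $R$.
In particular, in $n$ variables,
\begin{equation}\label{eq:ferm}
\mathsf P_{\tau_1}\cdots\mathsf P_{\tau_L}
=\sum_{m\ {\rm admissible}}\ \prod_{\sigma:\,m_\sigma>0}
\binom{p_\sigma+m_\sigma-1}{m_\sigma}\ \mathsf P_{\wt(m)}.
\end{equation}
\end{theorem}

\begin{proof}
Injectivity and $R$-invariance are known.
Assume the theorem for $\LL$, and let $z$ be flushing for $\tau$, of length $N$.
Let $b\in B_\LL$ and $v\in B_\tau$.
Since $bvz\sim bz_vu_\tau$, the path $b\ot v$ is highest if and only if
$b\ot z_v$ is.
In that case $\phi(b)\cdot z_v\in\RC(\LL+N\square)$ by Lemma \ref{le:delta}.
Appending $\oo^{h^\tau}$ gives an element of $\RC(\LL+\tau+N\square)$.
By (\ref{eq:def}), $\delta^N$ maps it to $\phi(b\ot v)$, which therefore lies in
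$\RC(\LL+\tau)$ and has the right weight.

Conversely, let $x=W\cdot v\in\RC(\LL+\tau)$.
The element $x\cdot z\in\RC(\LL+\tau+N\square)$ has the words $\hat x\hat z$.
Deleting $\oo^{h^\tau}$ from their ends leaves an element of $\RC(\LL+N\square)$,
namely $W\cdot z_v$.
By Lemma \ref{le:delta} and induction, $W=\phi(b)$ with $b\ot z_v$ highest.
Finally, (\ref{eq:ferm}) follows from (A4).
\end{proof}

For a highest path $b$ we write $\hat b$ for $\widehat{\phi(b)}$.
Taking $W=\vac$ in (\ref{eq:multi}) and counting circles gives
$\hat b\hat z=\widehat{z_b}\,\oo^{h^\LL}$.
Then (\ref{eq:multi}) for general $W$ extends (\ref{eq:cat}) to paths:
\begin{equation}\label{eq:cat2}
W\cdot b=W\hat b,\qquad \widehat{b\ot b'}=\hat b\,\hat b'
\qquad(b,b'\text{ highest}).
\end{equation}

\begin{corollary}\label{co:lin}
Let $b,b'\in B_\LL$ be highest, and let ${\mathbf M}$ be a list of trapezoids. Then
\[
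u_{\mathbf M}\ot b\simeq b'\ot u_{\mathbf M}\iff
\oo^{h^{\mathbf M}}\hat b=\hat b'\,\oo^{h^{\mathbf M}}.
\]
\end{corollary}

\begin{proof}
Each side says that $\phi(u_{\mathbf M}\ot b)=\phi(b'\ot u_{\mathbf M})$.
\end{proof}

This solves the automaton on the half line.
The carrier of shape $\tau$ conserves the configuration and adds $h^\tau_\sigma$ to
the rigging of each string at $\sigma$.

\begin{example}\label{ex:rc}
For $n=3$ and $b=111223$ we find $\hat b_{12}=\oo\oo\bu$ and
$\hat b_{13}=\hat b_{23}=\oo\bu$, with no other bullets.
The carrier of shape $[1,4]$ gives
\[
111223111111\ \mapsto\ 111112123111\ \mapsto\ 111111121123 .
\]
The solitons $2$ and $23$ emerge with the speeds $h^{[1,4]}_{12}=2$ and
$h^{[1,4]}_{13}=3$.
For $\LL=([2,2],[2,2])$, formula (\ref{eq:ferm}) reads
$\mathsf P_{31}^2=\mathsf P_{62}+2\mathsf P_{53}+2\mathsf P_{521}+2\mathsf P_{431}$.
\end{example}

\subsection{Local energy}

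\begin{proposition}\label{pr:energy}
Let $(a,s)\in\Sx$, $v\in B_{[a,s]}$ and $b\in B_\tau$. The {\em local energy}
\[
H(v\ot b)=E_{as}(W\cdot v\cdot b)-E_{as}(W\cdot v)
\]
is independent of $W$. For a letter $c$, it is $1$ if $\sh(vc)$ has $a+1$ rows
and $0$ otherwise.
\end{proposition}

\begin{proof}
For a letter $c$ the difference is $\chi(\ell_a\le s)$.
By locality we may assume that $W\cdot v\cdot c=\vac\cdot w$ for a highest word $w$
of length $N$. In the notation of Lemma \ref{le:growth} for the carrier of shape
$[a,s]$, we then have $v=v_{N-1}$.
By Lemma \ref{le:comm}(iii), $\chi(\ell_a\le s)$ can be computed on
$\tilde\delta^{N-1}x\in\RC([a,s]+\square)$, which has weight $\sh(vc)$.
By (\ref{eq:one}) this element is $\vac\cdot r$ for a letter $r$, and there
$\ell_a\le s$ means $r>a$.

For general $b$, (\ref{eq:def}) expresses the difference as the sum of the local
energies of $v$ along the word $z_b$, minus $E_{as}(\vac\cdot z)$.
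\end{proof}

Thus $E_{as}(\vac\cdot b)$ is the sum of the local energies of the carrier
$u_{[a,s]}$ along the path $b$.

\section{Periodic box-ball system}\label{sec:per}

\subsection{Time evolution}
Fix $\LL$ and put $\Pth=B_\LL$. For $b\in\Pth$ and a trapezoid $\tau$,
a {\em periodic carrier} is an element $v\in B_\tau$ with
\[
v\ot b\simeq b'\ot v
\]
for some $b'\in\Pth$. If there is exactly one, we set $T_\tau(b)=b'$.

We define the energies without assuming that periodic carriers exist.
For $(a,s)\in\Sx$ let the carrier $u_{[a,s]}$ go round the ring repeatedly, that
is, pass through $b\ot b\ot\cdots$.
Its states are eventually periodic.
Let $E_{as}(b)$ be the mean of its total local energy per round.

Fix an admissible configuration $m$ for $\LL$, of weight $\xi$.
We assume that it is full. This is no loss, since a path of weight $\xi$ contains
only the letters $1,\ldots,l$ and we may take $n=l$.
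Then $p_\sigma\ge1$ for all $\sigma\in\Sx$. The {\em level set} is
\[
\Pth(m)=\{b\in\Pth\mid \wt(b)=\xi,\ E_\sigma(b)=E_\sigma(m)
\text{ for all }\sigma\in\Sx\}.
\]
By (\ref{eq:cat2}), every highest path with configuration $m$ lies in $\Pth(m)$.

\subsection{Action-angle variable}
The action variable is $m$. Let $\Hx=\{\sigma\mid m_\sigma>0\}$.
Consider families of integers $r=(r_{\sigma,i})_{\sigma\in\Hx,\,i\in\Z}$ with
\[
r_{\sigma,i}\le r_{\sigma,i+1},\qquad r_{\sigma,i+m_\sigma}=r_{\sigma,i}+p_\sigma .
\]
A vector $\nu\in\Z^\Hx$ acts on them by the {\em slide}
$r_{\sigma,i}\mapsto r_{\sigma,i+\nu_\sigma}+(K\nu)_\sigma$.
The set $\J(m)$ of angle variables is the set of orbits.
A vector $g\in\Z^\Sx$ translates $\J(m)$ by
$r_{\sigma,i}\mapsto r_{\sigma,i}+g_\sigma$.
The slide by $m$ is the translation by $p+Km=h^\LL$, so this translation is trivial.

For a highest path $b$ with configuration $m$, let $J(b)_{\sigma,i}$ be the number of
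circles before the $i$th bullet of $\hat b_\sigma\hat b_\sigma\cdots$,
extended quasi-periodically to $i\in\Z$.

\begin{theorem}\label{th:main}
Every $b\in\Pth(m)$ has exactly one periodic carrier of each trapezoidal shape
$\tau$, and $T_\tau(b)\in\Pth(m)$.
A carrier of that shape started in any state becomes the periodic one after
finitely many rounds.
There is a bijection $\Phi:\Pth(m)\to\J(m)$ that sends each highest path $b$ to the
class of $J(b)$ and makes the following diagram commute for every $\tau$:
\[
\begin{CD}
\Pth(m) @>{\Phi}>> \J(m)\\
@V{T_\tau}VV @VV{+\,h^\tau}V\\
\Pth(m) @>{\Phi}>> \J(m)
\end{CD}
\]
In particular, the $T_\tau$ are commuting bijections of $\Pth(m)$.
\end{theorem}

The proof occupies the next two subsections. It uses the matrices
\begin{equation}\label{eq:AF}
A=\Bigl(\delta_{\sigma\rho}\frac{p_\sigma}{m_\sigma}+K_{\sigma\rho}
\Bigr)_{\sigma,\rho\in\Hx},\qquad
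F=\bigl(\delta_{\sigma\rho}\,p_\sigma+K_{\sigma\rho}m_\rho\bigr)_{\sigma,\rho\in\Hx}
=A\,{\rm diag}(m).
\end{equation}

\begin{lemma}\label{le:pos}
We have $\det A>0$. If the slide by $\nu$ sends $r$ to $r+g$, then $A\nu=g$ on $\Hx$.
\end{lemma}

\begin{proof}
For a real vector $y$ supported on $\Hx$ put $Y_{aj}=\sum_{s\ge j}y_{as}$.
Then (\ref{eq:K}) gives
\[
{}^t y Ky=\sum_{a=1}^n\sum_{j>a}(Y_{a-1,j}-Y_{aj})^2
+\frac12\sum_{a=1}^n(Y_{a-1,a}-Y_{a,a+1})^2\ge0 .
\]
So the symmetric part of $A$ is positive definite, which implies $\det A>0$.
For the second claim, the mean of $r_{\sigma,i+\nu_\sigma}-r_{\sigma,i}$ over $i$ is
$\nu_\sigma p_\sigma/m_\sigma$.
\end{proof}

\subsection{Inverse scattering}
We now write tensor products of paths by juxtaposition.
A {\em ray} is a sequence $w=w_1w_2\cdots$ of {\em blocks} $w_j\in\Pth$ such that every
$w^{(j)}=w_1\cdots w_j$ is highest.
It has {\em type $m$} if there are families $X,U,Y$ of finite words with
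\[
\widehat{w^{(j)}}=XU^{j-j_0}Y\qquad(j\ge j_0),
\]
where $U_\sigma$ has $m_\sigma$ bullets and $p_\sigma$ circles.
Let $\mu$ be the configuration of $X$, and let $J_{\sigma,i}$ be the number of circles
before the $i$th bullet of the limit word $X_\sigma U_\sigma^\infty$.
The {\em angle} of $w$ is the class in $\J(m)$ of
\begin{equation}\label{eq:angle}
r_{\sigma,i}=J_{\sigma,i+\mu_\sigma}+(K\mu)_\sigma\qquad(\sigma\in\Hx,\ i\ge1).
\end{equation}
It depends only on the limit words, because another choice of $X$ changes $r$ by a
slide.

Let $\pi\in\Pth^{\ot k}$ be highest and let $w$ be a ray.
By (\ref{eq:cat2}), $\pi w$ has type $m$ if and only if $w$ does.
The prefix adds $kh^\LL$ to (\ref{eq:angle}), so the angles agree.

For a list ${\mathbf M}$ of trapezoids, let $\T_{\mathbf M}w$ be the ray obtained by
passing the carriers $u_{\mathbf M}$ through $w$. Put $g=h^{\mathbf M}$.
The words of $(\T_{\mathbf M}w)^{(j)}$ arise from $\oo^g\widehat{w^{(j)}}$ by removing
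the outgoing carriers, and this is a local operation.
So if $w$ has type $m$, then
\begin{equation}\label{eq:evolve}
\widehat{(\T_{\mathbf M}w)^{(j)}}=\oo^gXU^{j-j_1}Y'\qquad(j\ge j_1),
\end{equation}
where $Y'$ depends only on $U$, $Y$ and ${\mathbf M}$.
Thus $\T_{\mathbf M}w$ has type $m$, and its angle is that of $w$ translated by $g$.

The next proposition says that the angle of a ray and its behavior at infinity
determine each other.

\begin{proposition}\label{pr:ray}
For each $\theta\in\J(m)$ there is a unique path $\Psi(\theta)\in\Pth$ such that a ray
$w$ has type $m$ and angle $\theta$ if and only if $w_j=\Psi(\theta)$ for all large $j$.
Such rays exist.
For any $C$, the last $C$ letters of the components of $\widehat{w^{(j)}}$ are, for
large $j$, independent of $j$ and of the choice of such a ray.
\end{proposition}

\begin{proof}
Any $\theta$ is a translate of the class of $J(b_+)$ for some highest $b_+$ with
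configuration $m$.
For $(a,s)\in\Sx$, the vector $2h^{[a,s]}-h^{[a,s-1]}-h^{[a,s+1]}$ is the unit vector
at $(a,s)$. So the $h^\tau$ generate all translations.
Those in $F\Z^\Hx$, a lattice of finite index, are slides.
Hence we can choose a list ${\mathbf M}$ such that $\theta$ is the class of $J(b_+)+g$
with $g=h^{\mathbf M}$.
Put $U=\hat b_+$ and $\T=\T_{\mathbf M}$.
By Lemma \ref{le:real}, fix a full highest path $\pi_0\in\Pth^{\ot k_0}$ such that each
$(\hat\pi_0)_\sigma$ begins with more than $g_\sigma$ circles.

Apply (\ref{eq:evolve}) to a ray $\pi b_+^\infty$, with $X=\hat\pi$ and $Y$ empty.
For large $j$ the right ends of the resulting words depend neither on $j$ nor on $\pi$.
The $j$th block of $\T(\pi b_+^\infty)$ is read from them by a local operation, so it is
eventually a fixed path $b$, independent of $\pi$.
We claim that for a ray $w$ the following are equivalent:
\begin{enumerate}
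\item[(a)] $\pi_0w=\T(\pi b_+^\infty)$ for some $k$ and some highest
$\pi\in\Pth^{\ot k}$;
\item[(b)] $w$ has type $m$ and angle $\theta$;
\item[(c)] $w_j=b$ for all large $j$.
\end{enumerate}
The ray $\T(b_+^\infty)$ satisfies (b), so the claim gives the proposition with
$\Psi(\theta)=b$. We have already seen that (a) implies (b) and (c).

Assume (b). The limit words of $\pi_0w$ have the form $\oo^gZ$, where each $Z_\sigma$
begins with $\oo$.
Formula (\ref{eq:angle}), applied to $Z$, gives the class of $J(b_+)$.
So for every large $k$ there is $\mu=km+{\rm const}$, counting all the bullets of
$Z_\sigma$ when $\sigma\notin\Hx$, such that the positions $J$ of the bullets of $Z$
satisfy
\[
J_{\sigma,i+\mu_\sigma}=J(b_+)_{\sigma,i}+(kh^\LL-K\mu)_\sigma
\qquad(\sigma\in\Hx,\ i\ge0).
\]
This says that $Z=XU^\infty$, where $X_\sigma$ has $\mu_\sigma$ bullets and
$(kh^\LL-K\mu)_\sigma$ circles.
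For $\sigma\notin\Hx$ this is also true, since the latter number is
$kp_\sigma+{\rm const}$.
For large $k$ the configuration $\mu$ is full and admissible for $k\LL$.
By Theorem \ref{th:kkr}, $X=\hat\pi$ for a highest $\pi\in\Pth^{\ot k}$.

We now have $\widehat{\pi_0w^{(j)}}=\oo^g\hat\pi\,U^{j-j_0}Y$ for $j\ge j_0$.
Increasing $j_0$ makes $Y$ begin with many copies of $U$.
By linearity of (\ref{eq:p}), the family $Y\oo^g$ then has the numbers of circles
required of a rigged configuration for $(k_0+j_0-k)\LL$.
Hence $Y\oo^g=\hat\pi'$ for a highest path $\pi'$. Corollary \ref{co:lin} gives
\begin{equation}\label{eq:star}
u_{\mathbf M}\ot\pi\,b_+^{\,j-j_0}\,\pi'\simeq\pi_0w^{(j)}\ot u_{\mathbf M}
\qquad(j\ge j_0).
\end{equation}
Letting $j\to\infty$ proves (a).

Assume (c). By the choice of $\pi_0$ and Corollary \ref{co:lin}, there are highest paths
$y_j$ with $u_{\mathbf M}\ot y_j\simeq\pi_0w^{(j)}\ot u_{\mathbf M}$.
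The ray $\T(b_+^\infty)$ satisfies (\ref{eq:star}), and it agrees with $w$ beyond some
block.
Pass the carriers backwards from the right end in both relations.
This shows that $y_j=\pi_j\,b_+^{\,j-j_2}\,\pi'$ for large $j$, where the highest paths
$\pi_j$ have a fixed length.
One of them occurs for infinitely many $j$, and it satisfies (a).
\end{proof}

The map $\Psi:\J(m)\to\Pth$ is injective by Proposition \ref{pr:ray}.
It sends the class of $J(b_+)$ to $b_+$, as the ray $b_+^\infty$ shows.

Let $b=\Psi(\theta)$. Each late block of a ray of type $m$ adds $m$ to the configuration,
so $\wt(b)=\xi$.
Let $v\in B_\tau$.
Use Lemma \ref{le:real}, with $W=\vac\cdot v$, to choose a highest $\pi\in\Pth^{\ot k}$.
For $C$ large, $w=\pi b^\infty$ is a ray, and the carrier $u_\tau$ leaves $\pi$ in the state
$v$.
Its state after $w^{(j)}$ is read locally from $\widehat{w^{(j)}}$.
By Proposition \ref{pr:ray}, this state is eventually constant and independent of $v$.
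Thus $b$ has a periodic carrier which attracts every other one, and which is therefore
unique.

By Proposition \ref{pr:energy}, the periodic carrier of shape $[a,s]$ has total energy
$E_{as}(m)$. Hence $b\in\Pth(m)$.
The late blocks of $\T_\tau w$ equal $T_\tau(b)$, so (\ref{eq:evolve}) gives
$T_\tau\Psi(\theta)=\Psi(\theta+h^\tau)$.

\subsection{Direct scattering}
To finish the proof of Theorem \ref{th:main}, with $\Phi=\Psi^{-1}$, we show that every
$b\in\Pth(m)$ is in the image of $\Psi$.

Fix a word $z$ that is flushing for $\LL$.
Choose $S>n$ such that $m$ and $\phi(z)$ have no strings $(a,s)$ with $s>S$.
By Lemma \ref{le:real} there is a ray $w=\pi b^\infty$ such that each carrier $u_{[a,s]}$
with $s\le S$ leaves $\pi$ in its initial state.
The states of these finitely many carriers at the ends of the blocks are eventually
periodic, say with period $k$.

By (\ref{eq:def}), each tensor factor $v\in B_\tau$ of $b$ acts on a front in three
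steps: insert the word $z_v$, append $\oo^{h^\tau}$, and delete the suffix $\hat z$.
By Proposition \ref{pr:energy}, the carriers determine $\chi(\ell_a\le s)$ for $s\le S$ at
every insertion.
Over a late period, $E_{as}$ increases by $kE_{as}(m)$ for $s\le S$, since $b\in\Pth(m)$.
Since $\wt(b)=\xi$, the number $E_{a\infty}$ increases by $kE_{a\infty}(m)=kE_{aS}(m)$.
None of the three steps decreases $E_{a\infty}-E_{aS}$, and an insertion with
$S<\ell_a<\infty$ increases it.
So such insertions eventually do not occur.

It follows that from some point on, the deletions and additions at the right end of each
component repeat with period $k$.
One period replaces the last few letters of the $\sigma$ component by a fixed longer word,
with a net gain of $km_\sigma$ bullets and $kp_\sigma$ circles.
Therefore $w$, regrouped into blocks from $\Pth^{\ot k}$, has type $km$ for the list $k\LL$.
Let $r$ represent its angle in $\J(km)$.

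Take a highest $b_+\in\Pth$ with configuration $m$.
The ray $b_+w$, regrouped in the same way, has the same late blocks $b^{\ot k}$ as $w$.
By Proposition \ref{pr:ray} for $k\LL$, the two angles in $\J(km)$ agree.
On the other hand, (\ref{eq:cat2}) and (\ref{eq:angle}) show that the angle of $b_+w$ is
represented by $r+p+Km=r+h^\LL$.
So some slide $\nu$ sends $r$ to $r+h^\LL$.
The matrix $A$ is the same for $km$ as for $m$.
Lemma \ref{le:pos} gives $A\nu=h^\LL=Am$ on $\Hx$, and hence $\nu=m$. This means
\[
r_{\sigma,i+m_\sigma}=r_{\sigma,i}+p_\sigma ,
\]
so $r$ defines an element $\theta\in\J(m)$.
A ray of type $m$ and angle $\theta$ has, after regrouping, type $km$ and the same angle as
$w$.
Proposition \ref{pr:ray} for $k\LL$ now gives $\Psi(\theta)^{\ot k}=b^{\ot k}$.
This completes the proof of Theorem \ref{th:main}. \qed

\medskip
In practice, $\Phi(b)$ is the angle of any ray $\pi b^\infty$.
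The inverse is $\Phi^{-1}(\theta)=\bigl(\prod_{\tau\in{\mathbf M}}T_\tau\bigr)(b_+)$,
where $J(b_+)+h^{\mathbf M}$ represents $\theta$.

\subsection{State counting and periodicity}
For $b\in\Pth(m)$ with angle represented by $r$, let $e_\sigma$ be the least period of the
sequence $(r_{\sigma,i+1}-r_{\sigma,i})_{i\in\Z}$. It divides $m_\sigma$.

\begin{theorem}\label{th:count}
The number of states is
\begin{equation}\label{eq:count}
|\Pth(m)|=(\det F)\prod_{\sigma\in\Hx}\frac1{m_\sigma}
\binom{p_\sigma+m_\sigma-1}{m_\sigma-1}.
\end{equation}
The orbit of $b$ under all the time evolutions is the torus
$\Z^\Hx/A\,{\rm diag}(e)\Z^\Hx$.
The period of $b$ under $T_\tau$ is the least $N\ge1$ such that
$N(A^{-1}h^\tau)_\sigma\in e_\sigma\Z$ for all $\sigma\in\Hx$, where $h^\tau$ is restricted
to $\Hx$.
\end{theorem}

\begin{proof}
The slides act freely by Lemma \ref{le:pos}.
A family $r$ is given by the vector $(r_{\sigma,1})\in\Z^\Hx$ and by its successive
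differences. There are $\prod_\sigma\binom{p_\sigma+m_\sigma-1}{m_\sigma-1}$ choices for the
differences.
The slides with $\nu_\sigma\in m_\sigma\Z$ form a subgroup of index $\prod_\sigma m_\sigma$.
They fix the differences and translate $(r_{\sigma,1})$ by $F\Z^\Hx$.
This gives (\ref{eq:count}).

A slide fixes the differences of $r$ exactly when all $\nu_\sigma\in e_\sigma\Z$, and it then
translates $r$ by $A\nu$.
The other two claims follow, since the $h^\tau$ generate all translations.
\end{proof}

Formula (\ref{eq:count}) has the same form as the count of Bethe roots at $q=0$ in
\cite{KN}, and the description of the orbits has the same form as in \cite{Ta,KTa}.
The difference lies in the kernel (\ref{eq:K}).

\begin{example}
For $b=111223$, Example \ref{ex:rc} gives $\Hx=\{(1,2),(1,3),(2,3)\}$, $m=(1,1,1)$ and
$p=(2,1,1)$. Then
\[
A=F=\begin{pmatrix}4&2&0\\2&5&-1\\-1&-2&3\end{pmatrix},\qquad
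h^{[1,3]}=\begin{pmatrix}2\\3\\0\end{pmatrix},\qquad
A^{-1}h^{[1,3]}=\frac1{21}\begin{pmatrix}4\\13\\10\end{pmatrix}.
\]
So $T_{[1,3]}$ has period $21$, and $|\Pth(m)|=\det F=42$.
The level set consists of the rotations of the states $t=0,\ldots,6$ in section
\ref{sec:intro}.
\end{example}

On $B^{\ot L}$ the admissible level sets contain most states, in the following sense.
Draw the letters independently with probabilities $x_1>\cdots>x_n>0$.
An infinite such word is highest with positive probability, so by ergodicity almost surely
one of its tails is highest.
It follows that, with probability tending to $1$ as $L\to\infty$, some rotation of a state
is highest. Since $T_\square$ is the rotation, Theorem \ref{th:main} applies to that state.

\section{Summary}\label{sec:sum}

In section \ref{sec:kkr} we let the trapezoidal crystals of $\qn$ act on fronts.
This action gave the combinatorial $R$ and the Yang-Baxter equation (Theorem \ref{th:R}),
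the KKR bijection and the fermionic formula (Theorem \ref{th:kkr}), and the linearization
on the half line (Corollary \ref{co:lin}).
In section \ref{sec:per} we used its locality to solve the periodic system on every
admissible level set (Theorem \ref{th:main}) and to determine the orbits, the periods and
the number of states (Theorem \ref{th:count}).

Three questions remain.
We have not treated states whose energies come from no admissible configuration.
There are $18$ such states among the $60$ words of weight $(3,2,1)$.
We have not found a closed formula for $\Phi^{-1}$ to replace the ultradiscrete theta
function.
Finally, our $R$ is constructed combinatorially, and we do not know whether it is the
$q=0$ limit of a quantum $R$ matrix.

\appendix
\section{Shifted plactic classes and $\qn$-crystals}\label{sec:app}

We use Serrano's shifted plactic monoid \cite{Se} for the alphabet $B$ with its order
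reversed.
Two words are equivalent, $w\sim w'$, if they have the same tableau under Haiman's mixed
insertion \cite{H}.
This is a weight preserving congruence for concatenation.
The shape $\sh(w)$ of that tableau is a strict partition, drawn as a shifted diagram.

The recording tableau of $w$ lists the shapes of its prefixes.
By the duality in \cite{H} between mixed insertion and Sagan-Worley insertion \cite{Sag},
it is the rectification of any standard skew shifted tableau that has $j$ in row $w_j$ for
each $j$. We use the following facts from \cite{H,Sag,Se}.
\begin{enumerate}
\item[(A1)] The words in a class of shape $\lambda$ correspond bijectively to the saturated
chains of strict partitions from $\emptyset$ to $\lambda$, by taking the shapes of the
prefixes. The same holds for suffixes, whose chain is the evacuation of the former one.
\item[(A2)] The highest words of weight $\lambda$ form a single class $u_\lambda$, of shape
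$\lambda$.
\item[(A3)] For a word $z$ and letters $c,c'$, one has $\sh(cz)=\sh(zc')$ if and only if the
two cells of $\sh(czc')/\sh(z)$ are adjacent. This is the local rule of jeu de taquin.
\item[(A4)] The coefficient of $\mathsf P_\xi$ in
$\mathsf P_{\tau_1}\cdots\mathsf P_{\tau_L}$ is the number of paths in $B_\LL$ whose product
is a fixed class of shape $\xi$. By (A2), it is the number of highest paths of weight $\xi$.
\end{enumerate}
By (A1), a class whose shape is $\tau$ plus one cell can be written uniquely as $vc$, and
uniquely as $c'v'$, with $v,v'\in B_\tau$ and $c,c'\in B$. This defines (\ref{eq:elem}).

The even Kashiwara operators $\tilde e_i,\tilde f_i$ act on words by the signature rule, in
which a letter $i$ is paired with a later $i+1$.
The two odd operators look at the leftmost letter from $\{n-1,n\}$.
One changes it from $n-1$ to $n$, the other from $n$ to $n-1$, and each gives $0$ when this
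is impossible.
These operators preserve the recording tableau and are compatible with $\sim$.
They make $B_\lambda$ the crystal of the irreducible $\qn$-module of highest weight
$\lambda$ \cite{GJKKK,Hi}.
In particular (\ref{eq:elem}) is an isomorphism of crystals.
To pass to the conventions of \cite{GJKKK}, reverse each word and replace $c$ by $n+1-c$.
Our highest words then become the lowest weight vectors of that paper, one in each connected
component.

\end{document}
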